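\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\ccc}{\mathbf{c}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\Mtwo}{M_{\langle 2\rangle}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Short Classification of Tensors of Geometric Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geng classified the tripartite tensors of geometric rank at most 3. We give a short proof of this theorem, including the list of primitive tensors. An adjugate identity and two anticommuting matrices replace the case analysis of the original proof, and no earlier classification is assumed. By a separate dimension count, we show that the multilinear ranks of a primitive tensor of geometric rank $r$ are all at most $\binom{r+1}{2}$, and that if one exceeds $\binom r2+1$ then the other two equal $r+1$. This sharpens Geng's bounds for geometric rank 4 and in general.
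\end{abstract}

\noindent\textbf{Key words:} geometric rank, primitive tensor, determinantal variety, Clifford relations.

\noindent 2020 Mathematics Subject Classification: 15A69, 14M12, 15A66.

\section{Introduction}

\subsection{Geometric Rank}
Kopparty, Moshkovitz and Zuiddam \cite{KMZ} defined geometric rank as an algebro-geometric counterpart of analytic rank. It lies between border subrank and slice rank, and they used it to determine the border subrank of matrix multiplication. The tensors of geometric rank at most 2 were found by Geng and Landsberg \cite{GL}, and those of geometric rank 3 by Geng \cite{Geng}. The main purpose of this paper is to simplify the proof of the last result.

Let $T\in A\ot B\ot C:=\BC^{\aaa}\ot\BC^{\bbb}\ot\BC^{\ccc}$. Contraction with $x\in A^*$ gives a matrix $T(x)\in B\ot C$, with column space in $B$ and row space in $C$. A further contraction with $y\in B^*$ gives a vector $T(x,y)\in C$. The matrices $T(x)$ form a linear space $T(A^*)$, and there are analogous spaces $T(B^*)$ and $T(C^*)$. The \textbf{geometric rank} of $T$ is
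$$\GR(T):=\codim\{(x,y)\in A^*\times B^*\mid T(x,y)=0\}.$$
The \textbf{slice rank} $\SR(T)$ is the least number of terms in an expression of $T$ as a sum of products of a vector in one factor and a matrix in the other two.

We use the following basic facts from \cite{KMZ}. Geometric rank does not depend on the order of the three factors, it satisfies $\GR(T+T')\leq\GR(T)+\GR(T')$ and $\GR(T)\leq\SR(T)$, and
\begin{equation}\label{loci}
\GR(T)=\min_k\{k+\codim A^*_k\},\qquad\text{where }A^*_k:=\{x\in A^*\mid\rank T(x)\leq k\}.
\end{equation}
Beyond these, the proofs need only textbook linear algebra and algebraic geometry.

\subsection{Determinantal Varieties}
By (\ref{loci}), tensors of small geometric rank are those for which some determinantal variety $A^*_k$ is large. In geometric rank 3 the difficult case is that $A^*_2$ contains an irreducible quadric hypersurface. In \cite{Geng} this case is reduced to $4\times4$ matrices by an induction on minors. It is then settled by a computation, occupying \cite[\S7]{Geng}, with three normal forms of a $3\times3$ block and several subcases of each.

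We observe instead that the adjugate of the $4\times 4$ matrix, divided by the quadric, is linear. This gives Clifford relations, which can be solved at once. The passage from linear matrix factorizations of a quadric to Clifford modules is well known, see Buchweitz, Eisenbud and Herzog \cite{BEH}. Quaternions also appear in one subcase of \cite[\S7]{Geng}.

The variety $A^*_1$ is treated in \cite{Geng} with Eisenbud's results on 1-generic matrices \cite{Eis}, and has since been studied by Dole\v{z}\'alek, Pielasa and Wu \cite{DPW}. Here we need only the classical observation that secant varieties grow until they fill the linear span.

\subsection{Spaces of Bounded Rank}
A space of matrices has \textbf{bounded rank $r$} when none of its elements has rank above $r$. Such spaces were classified for $r\leq3$ by Atkinson \cite{Atk}, building on work of Atkinson and Lloyd \cite{AL}, and again by Eisenbud and Harris \cite{EH}. The proof in \cite{Geng} quotes this classification, as well as the one in \cite{GL}. We prove what is needed directly. Our argument for this step is an elementary form of the first Chern class argument of \cite{EH}.

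\subsection{Matrix Multiplication Tensor}
The tensor $\Mtwo\in\BC^4\ot\BC^4\ot\BC^4$ is the trilinear form $\mathrm{Tr}(xyz)$ on $2\times2$ matrices. Writing $I$ for the $2\times2$ identity matrix, in suitable bases
\begin{equation}\label{mm}
\Mtwo(A^*)=\left\{\begin{pmatrix}sI&uI\\ vI&tI\end{pmatrix}\;\middle|\; s,t,u,v\in\BC\right\}.
\end{equation}
These matrices have rank at most 2 on the hypersurface $st=uv$, so $\GR(\Mtwo)\leq3$.

\subsection{Main Results}
There is a smallest subspace of the form $A'\ot B'\ot C'$ containing $T$. The dimensions of $A',B',C'$ are the \textbf{multilinear ranks} of $T$. If they equal $\aaa,\bbb,\ccc$, then $T$ is \textbf{concise}; equivalently, no nonzero element of $A^*$, $B^*$ or $C^*$ contracts $T$ to zero. Normal forms of $T$ always refer to $A'\ot B'\ot C'$.

\begin{defn}[\cite{Geng}]
A tensor of geometric rank $r\geq1$ is \textbf{primitive} if it is not the sum of a tensor of geometric rank $r-1$ and a tensor of geometric rank 1.
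\end{defn}

We prove two theorems.
\begin{itemize}
\item \textbf{Theorem \ref{gr3}} (\cite[Theorem 15]{Geng}). The tensors of geometric rank at most 3 are those for which one of $T(A^*),T(B^*),T(C^*)$ has bounded rank 3, those of slice rank at most 3, and $\Mtwo$. A primitive tensor of geometric rank 3 is $\Mtwo$, or is given by a space of skew-symmetric $4\times4$ matrices of dimension 4, 5 or 6.

\item \textbf{Theorem \ref{grr}.} The multilinear ranks of a primitive tensor of geometric rank $r$ are at most $\binom{r+1}2$. If one of them exceeds $\binom r2+1$, the other two equal $r+1$.
\end{itemize}
The second implies \cite[Theorems 17 and 19]{Geng}, so all three main results of that paper on tripartite tensors are recovered.

\subsection{Overview}
In \S\ref{sec:prim} we record the consequences of primitivity. In \S\ref{sec:det} we treat the three ways in which the minimum in (\ref{loci}) can be attained by a primitive tensor of geometric rank at most 3, and in \S\ref{sec:three} we deduce Theorem \ref{gr3}. Theorem \ref{grr} is proved in \S\ref{sec:general}, which depends only on \S\ref{sec:prim}.

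\section{Primitive Tensors}\label{sec:prim}

We use three times that a vector space contained in the union of two subspaces is contained in one of them. The first instance is the following standard lemma.

\begin{lem}\label{rankone}
A space $E\subset B\ot C$ of bounded rank 1 lies in $b\ot C$ for some $b\in B$, or in $B\ot c$ for some $c\in C$. Consequently, a tensor of geometric rank 1 has slice rank 1.
\end{lem}
\begin{proof}
Suppose $0\neq b\ot c\in E$. Adding $b\ot c$ to a rank one matrix outside $(b\ot C)\cup(B\ot c)$ gives rank 2. So $E$ lies in this union, hence in one of its members. If $\GR(T)=1$, then by (\ref{loci}) the space $T(A^*)$ has dimension 1 or bounded rank 1. In both cases $\SR(T)=1$.
\end{proof}

A primitive tensor has geometric rank at least 2, since $T=0+T$. Passing to the smallest $A'\ot B'\ot C'$ containing $T$ does not change $\GR(T)$ and keeps a primitive tensor primitive, so we may take primitive tensors to be concise. The next lemma is essentially one direction of \cite[Lemma 2]{Geng}.

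\begin{lem}\label{hyperplane}
If $T$ is primitive of geometric rank $r$, then its restriction to any hyperplane of $A^*$, $B^*$ or $C^*$ has geometric rank at least $r$. In particular $\aaa,\bbb,\ccc\geq r+1$.
\end{lem}
\begin{proof}
By symmetry, consider a hyperplane $a^\perp\subset A^*$. Choose a complement $A'$ to $\BC a$ and write $T=T'+a\ot M$ with $T'\in A'\ot B\ot C$. Then $T'$ is isomorphic to the restriction. If $\GR(T')\leq r-1$, subadditivity forces $\GR(T')=r-1$ and $\GR(a\ot M)=1$, contrary to primitivity. Hence $r\leq\GR(T')\leq\aaa-1$.
\end{proof}

\section{Determinantal Varieties of Small Codimensions}\label{sec:det}

Let $T\neq0$ be concise, and let $\rho$ be the largest rank occurring in $T(A^*)$. The $\rho\times\rho$ minors of $T(x)$ form a matrix $\Lambda^\rho T(x)\in\Lambda^\rho B\ot\Lambda^\rho C$. When $T(x)$ has rank $\rho$, this matrix is the tensor product of Pl\"ucker vectors of the column space and the row space of $T(x)$. Such $x$ are dense in $A^*$, so by conciseness these column spaces together span $B$, and these row spaces span $C$.

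\subsection{Case $A^*_1$ Spans}

\begin{prop}\label{secant}
If $A^*_1$ has an irreducible component $X$ of codimension $n$ which spans $A^*$, then $T(A^*)$ has bounded rank $n+1$.
\end{prop}
\begin{proof}
The component $X$ is a cone. Let $X_j$ be the closure of the set of sums of $j$ elements of $X$. Then $X_j$ is irreducible, $X_j\subset X_{j+1}$ and $X_j\subset A^*_j$. If $X_j=X_{j+1}$, then $X_j$ is stable under adding elements of $X$, so it contains their span $A^*$. Thus the dimension increases at each step until $A^*$ is reached, and $X_{n+1}=A^*$.
\end{proof}

\subsection{Case $\codim A^*_2=1$}

\begin{prop}\label{quadric}
Suppose $T$ is concise, $\rho\geq4$, and $A^*_2\supset\{q=0\}$ for an irreducible form $q$ of degree $d\geq2$. Then, in suitable bases, either $T=\Mtwo$ or $T(A^*)$ consists of skew-symmetric $4\times4$ matrices.
\end{prop}
\begin{proof}
\emph{Step 1: the size of the matrices.} A nonzero $\rho\times\rho$ minor of $T(x)$ vanishes to order at least $\rho-2$ wherever $T(x)$ has rank at most 2. Its order at a general point of $\{q=0\}$ is the exponent of $q$ in its factorization, so it is divisible by $q^{\rho-2}$. Hence $d(\rho-2)\leq\rho$, which forces $\rho=4$ and $d=2$. Now $\Lambda^4T(x)$ is $q(x)^2$ times a constant matrix. So all matrices of rank 4 in $T(A^*)$ have the same column space and the same row space, and $\bbb=\ccc=4$.

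\emph{Step 2: Clifford relations.} Choose $e\in A^*$ and bases with $T(e)=I_4$, and scale $q$ so that $q(e)=1$. Then $\det T(x)=q(x)^2$. Since $q$ divides the $3\times3$ minors, the adjugate of $T(x)$ is $q(x)N(x)$ with $N$ linear in $x$. Therefore
$$T(x)N(x)=q(x)I_4,\qquad N(e)=I_4.$$
Let $(\,,\,)$ be the symmetric bilinear form with $(x,x)=q(x)$. Polarizing at $e$ gives $T(x)+N(x)=2(x,e)I_4$. So $N(x)=-T(x)$ on the orthogonal complement $e^\perp$, and
\begin{equation}\label{clifford}
T(x)^2=-q(x)I_4\qquad\text{for all }x\in e^\perp.
\end{equation}
Polarizing (\ref{clifford}) shows that orthogonal vectors of $e^\perp$ give anticommuting matrices.

\emph{Step 3: the normal form.} An irreducible quadratic form has rank at least 3, so there are orthogonal $e_1,e_2\in e^\perp$ with $q(e_1)=q(e_2)=-1$. We have $A^*=\langle e,e_1,e_2\rangle\oplus F$, where $F:=\langle e,e_1,e_2\rangle^\perp$. The matrices $T(e_1)$ and $T(e_2)$ are anticommuting involutions, so the second exchanges the two eigenspaces of the first. After a conjugation they have the following form in $2\times 2$ blocks:
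$$T(e_1)=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad T(e_2)=\begin{pmatrix}0&I\\I&0\end{pmatrix}.$$
For $x\in F$, the matrix $T(x)$ anticommutes with both, so it equals $\left(\begin{smallmatrix}0&P\\-P&0\end{smallmatrix}\right)$ for some $P$. Let $L$ be the linear space of the matrices $P$ that occur. Then
\begin{equation}\label{normal}
T(A^*)=\left\{\begin{pmatrix}sI&uI+P\\ uI-P&tI\end{pmatrix}\;\middle|\; s,t,u\in\BC,\ P\in L\right\}.
\end{equation}
For $P\in L$, the square $P^2$ is scalar by (\ref{clifford}). By the Cayley--Hamilton theorem, so is $\mathrm{Tr}(P)P=P^2+\det(P)I$. Thus each $P\in L$ is scalar or traceless. It follows that either $L=\BC I$, or $L$ consists of traceless matrices.

In the first case (\ref{normal}) is the space (\ref{mm}), and $T=\Mtwo$. In the second case put $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. As $J$ is skew-symmetric and $JP$ is symmetric for traceless $P$, left multiplication by $\mathrm{diag}(J,J)$ makes every matrix in (\ref{normal}) skew-symmetric.
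\end{proof}

\subsection{Case $\codim A^*_r=0$}

A nonzero decomposable vector $\omega\in\Lambda^rB$ determines the $r$-plane $P_\omega:=\{b\in B\mid b\wedge\omega=0\}$. We recall the classical description of the linear spaces on a Grassmannian.

\begin{lem}\label{grassmann}
Let $L\subset\Lambda^rB$ be a nonzero linear space of decomposable vectors. Then the planes $P_\omega$, $0\neq\omega\in L$, contain a common $(r-1)$-plane or span a space of dimension at most $r+1$.
\end{lem}
\begin{proof}
We may assume $\dim L\geq2$. Let $\omega,\omega'\in L$ be independent, and take a basis of $B$ containing bases of $P_\omega$ and $P_{\omega'}$. If $\dim(P_\omega+P_{\omega'})\geq r+2$, then $b\wedge\omega$ and $b\wedge\omega'$ never share a basis monomial. This gives $P_{\omega+\omega'}=P_\omega\cap P_{\omega'}$, whose dimension is too small. So any two distinct planes of the family meet in dimension $r-1$.

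Fix $\omega,\omega'$ and let $0\neq\eta\in L$. If $P_\eta\not\supset P_\omega\cap P_{\omega'}$, then $P_\eta\cap P_\omega$ and $P_\eta\cap P_{\omega'}$ are distinct hyperplanes of $P_\eta$, so $P_\eta\subset P_\omega+P_{\omega'}$. The conditions $P_\eta\supset P_\omega\cap P_{\omega'}$ and $P_\eta\subset P_\omega+P_{\omega'}$ are both linear in $\eta$, so one of them holds throughout $L$.
\end{proof}

\begin{prop}\label{bounded}
Let $T$ be concise and primitive of geometric rank $r\in\{2,3\}$, and suppose $T(A^*)$ has bounded rank $r$. Then, in suitable bases, $T(B^*)$ or $T(C^*)$ consists of skew-symmetric matrices of size $r+1$.
\end{prop}
\begin{proof}
By (\ref{loci}) we have $\rho=r$. The polynomial matrix $\Lambda^rT(x)$ has rank one. Let $\beta(x)$ be one of its nonzero columns, divided by the greatest common divisor of its entries. By unique factorization every column is a polynomial multiple of $\beta(x)$, so
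$$\Lambda^rT(x)=\beta(x)\ot\gamma(x)$$
with $\beta,\gamma$ homogeneous and $\deg\beta+\deg\gamma=r\leq3$. Exchanging $B$ and $C$ if necessary, assume $\deg\beta\leq1$. For general $x$ the column space of $T(x)$ is $P_{\beta(x)}$. These planes span $B$, and $\bbb\geq r+1$ by Lemma \ref{hyperplane}. So $\beta$ is not constant, and is therefore linear.

Decomposability is a closed condition, so Lemma \ref{grassmann} applies to $\beta(A^*)$. If the planes had a common vector $b\neq0$, restricting $T$ to $b^\perp\subset B^*$ would give a space of bounded rank $r-1$, contrary to Lemma \ref{hyperplane}. Hence $\bbb=r+1$.

Identify $\Lambda^rB$ with $B^*$. Then $\beta:A^*\to B^*$ is a linear map, and $\beta(x)$ annihilates the columns of $T(x)$. That is, $T(x,\beta(x))=0$, and by polarization
\begin{equation}\label{skew}
T(x,\beta(x'))=-T(x',\beta(x))\qquad\text{for all }x,x'\in A^*.
\end{equation}
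Suppose $\beta(A^*)$ lies in a hyperplane $H\subset B^*$. For general $x$ the map $T(x)|_H$ kills $\beta(x)\neq 0$, so it has rank at most $r-1$, again contrary to Lemma \ref{hyperplane}. Thus $\beta$ is surjective. If $\beta(x)=0$, then (\ref{skew}) now gives $T(x)=0$, so $x=0$. Hence $\beta$ is an isomorphism, and in corresponding bases of $A^*$ and $B^*$ equation (\ref{skew}) says that $T(C^*)$ is skew-symmetric.
\end{proof}

\section{Geometric Rank 3}\label{sec:three}

\begin{thm}[Geng]\label{gr3}
For $T\in A\ot B\ot C$, the inequality $\GR(T)\leq3$ holds exactly when at least one of the following is true:
\begin{enumerate}[(1)]
\item one of the spaces $T(A^*)$, $T(B^*)$, $T(C^*)$ has bounded rank $3$;
\item $\SR(T)\leq3$;
\item $T=\Mtwo$ in suitable bases.
\end{enumerate}
Moreover, let $T$ be primitive of geometric rank 3. Then, for suitable bases and a suitable order of the factors, either $T=\Mtwo$, or $T(A^*)$ is a space of skew-symmetric $4\times4$ matrices whose dimension is $4$, $5$ or $6$.
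\end{thm}

\begin{proof}
Each of (1), (2), (3) implies $\GR(T)\leq3$, by (\ref{loci}), by $\GR\leq\SR$, and by (\ref{mm}) respectively.

\emph{Primitive tensors.} Let $T$ be concise and primitive of geometric rank $r\in\{2,3\}$. By (\ref{loci}), some $A^*_k$ has an irreducible component $X$ of codimension $r-k$. It spans $A^*$: otherwise the restriction of $T$ to a hyperplane containing $X$ would have geometric rank at most $k+(r-k-1)$, contrary to Lemma \ref{hyperplane}. As $A^*_0=\{0\}$, we have $k\geq1$.

If $T(A^*)$ has bounded rank $r$, apply Proposition \ref{bounded}. If it does not, then $k\neq r$, and $k\neq1$ by Proposition \ref{secant}. So $r=3$, $k=2$, and $X$ is an irreducible hypersurface which is a cone but not a hyperplane. Apply Proposition \ref{quadric}.

In both cases, either $T=\Mtwo$, or after permuting the factors $T(A^*)$ consists of skew-symmetric matrices of size $r+1$. In the latter situation Lemma \ref{hyperplane} gives
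$$r+1\leq\aaa\leq\binom{r+1}2.$$
For $r=3$ this proves the last assertion of the theorem. The skew-symmetric tensors satisfy (1), because skew-symmetry says that each $y\in B^*\cong C^*\cong\BC^4$ lies in the kernel of its own matrix $T(y):C^*\to A$. For $r=2$ we get all skew-symmetric $3\times3$ matrices. So $T$ is the alternating tensor on $\BC^3$, and all three of its spaces have bounded rank 2.

\emph{Arbitrary tensors.} Let $\GR(T)\leq3$. Split off summands of geometric rank 1, lowering the geometric rank each time, for as long as possible. By Lemma \ref{rankone} this gives $T=T_0+Y$, where $T_0$ is zero or primitive and $\SR(Y)\leq3-\GR(T_0)$.

If $T_0=0$, then (2) holds. If $\GR(T_0)=3$, then $T=T_0$, and (1) or (3) holds. If $\GR(T_0)=2$, permute the factors so that $Y=a\ot M$ with $a\in A$. Then $Y(B^*)$ has bounded rank 1 and $T_0(B^*)$ has bounded rank 2, so (1) holds.
\end{proof}

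\section{Geometric Rank 4 and Higher}\label{sec:general}

For primitive spaces of bounded rank, bounds of the following kind go back to \cite{AL,Atk}. The first half of the proof adapts Castelnuovo's classical count of the quadrics containing a nondegenerate variety.

\begin{thm}\label{grr}
Let $T\in A\ot B\ot C$ be concise and primitive of geometric rank $r$. Then $\ccc\leq\binom{r+1}2$. If $\ccc>\binom r2+1$, then $\aaa=\bbb=r+1$. The same holds after any permutation of the factors.
\end{thm}

\begin{proof}
Let $Z\subset A^*\times B^*$ be an irreducible component of codimension $r$ of $\{T(x,y)=0\}$. If $Z\subset H\times B^*$ for a hyperplane $H$, it has codimension $r-1$ there, contrary to Lemma \ref{hyperplane}. So the first projection of $Z$ spans $A^*$, and likewise the second spans $B^*$. The same is true for every dense open subset of $Z$.

\emph{The count.} For $p=(x,y)\in Z$ put
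$$V(p):=T(x,B^*)+T(A^*,y)\subset C.$$
This is the image of the differential at $p$ of the map $T:A^*\times B^*\to C$. The differential kills the tangent space of $Z$, so $d:=\max_p\dim V(p)$ is at most $r$. Given further points $p_i=(x_i,y_i)\in Z$, put
$$W_j:=V(p_1)+\dots+V(p_j),\qquad S_j:=\langle T(x,y_i),\,T(x_i,y)\mid 1\leq i\leq j\rangle.$$
Then $S_j\subset V(p)\cap W_j$. Let $w_j$ and $s_j$ be the largest possible dimensions of $W_j$ and $S_j$, with $w_0=s_0=0$. Since $Z^{j+1}$ is irreducible, a general $(p,p_1,\dots,p_j)$ maximizes the dimensions of $V(p)$, $W_j$, $S_j$ and $V(p)+W_j$ simultaneously. Hence
$$w_{j+1}\leq w_j+d-s_j.$$
As $(x',y')$ runs over $Z$, the vectors $T(x,y')$ and $T(x',y)$ span $V(p)$. So whenever $S_j\neq V(p)$, some choice of $p_{j+1}$ enlarges $S_j$, and $s_{j+1}\geq\min\{s_j+1,d\}$. By conciseness the spaces $V(p)$ span $C$, so $w_j=\ccc$ for large $j$. Therefore
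\begin{equation}\label{count}
\ccc\leq\sum_{j\geq0}(d-s_j)\leq d+(d-1)+\dots+1\leq\binom{r+1}2.
\end{equation}

\emph{The case of large $\ccc$.} If $d<r$, then (\ref{count}) gives $\ccc\leq\binom r2$. If $s_1=2$, the term $d-1$ can be omitted from (\ref{count}), which gives $\ccc\leq\binom d2+1$. Assume from now on that $\ccc>\binom r2+1$. Then $d=r$ and $s_1\leq1$, that is,
\begin{equation}\label{dependent}
T(x,y')\text{ and }T(x',y)\text{ are linearly dependent for all }(x,y),(x',y')\in Z.
\end{equation}
Fix $p=(x,y)\in Z$ with $x\neq0$, $y\neq0$ and $\dim V(p)=r$. By conciseness, both vectors in (\ref{dependent}) are nonzero for $(x',y')$ in a dense open subset $Z^\circ$ of $Z$. Taking spans over $Z^\circ$ gives
$$T(x,B^*)=T(A^*,y)=V(p).$$
So the kernel $K\subset B^*$ of $T(x)$ has dimension $\bbb-r$. The fiber over $x$ of the projection $\pi:Z\to A^*$ is a nonempty closed subset of $\{x\}\times K$, and so
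$$\bbb-r\geq\dim\pi^{-1}(x)\geq\dim Z-\dim\overline{\pi(Z)}\geq\dim Z-\aaa=\bbb-r.$$
Thus $\{x\}\times K\subset Z$, and $\pi$ is dominant.

By (\ref{dependent}) applied to the points of $\{x\}\times K$, we have $T(x',K)\subset\BC\,T(x,y')$ for all $(x',y')\in Z^\circ$. Since $\pi(Z^\circ)$ is dense, the maps $T(x')|_K:K\to C$, $x'\in A^*$, form a space of bounded rank 1. Their images do not lie in a common line, because $y\in K$ and $\dim T(A^*,y)=r\geq2$. By Lemma \ref{rankone} they vanish on a common hyperplane of $K$, which is zero by conciseness. Hence $\dim K=1$ and $\bbb=r+1$. Exchanging $A$ and $B$ gives $\aaa=r+1$.
\end{proof}

For $r=4$ the theorem says that either all three multilinear ranks are at most 7, or two equal 5 and the third is at most 10. This implies \cite[Theorem 17]{Geng}, in which the alternatives are that all three are at most 8 or that two are at most 6. For general $r$, \cite[Theorem 19]{Geng} gives the existence of a bound $N_r$ on two of the multilinear ranks. By Theorem \ref{grr}, the value $N_r=\binom{r+1}2$ bounds all three.

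\end{document}
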